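\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathcal E}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\p{\partial}
\def\si{\sigma}
\def\la{\lambda}
\def\one{\mathbf 1}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Morse complexes, $E_\infty$-structures and homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting gradient trees we make the Morse complexes of a compact manifold into $E_\infty$-algebras over $\Z$. The manifold may have a boundary and need not be orientable. These algebras refine Fukaya's $A_\infty$-structure, and we identify them with the absolute and relative singular cochains. When the trees are counted in the universal cover, the result is a complete invariant of the homotopy type, with no assumption on the fundamental group.
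\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{F1} Fukaya proposed to recover the multiplicative topology of a closed manifold from trees of gradient lines. The rigid planar trees with $d$ leaves should define the $d$-th product of an $A_\infty$-structure on the Morse complex. Detailed constructions are due to Abouzaid \cite{Ab}, who also identified the result with the cochain algebra, to Mescher \cite{Me} and to Mazuir \cite{Maz}. Clivio and Riegel \cite{CR} have recently extended them to differential graded coefficients. Abbaspour and Laudenbach \cite{AL} treated oriented manifolds with boundary. Gradient trees are also known to produce Steenrod operations in cohomology \cite{BC,F2}, and these are not part of an $A_\infty$-structure.

In the present article we organize the counts of trees into an $E_\infty$-structure over $\Z$. We identify this structure, and we prove that its lift to the universal cover determines the homotopy type.

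Let $M$ be a compact $n$-manifold. Let $f$ be a Morse function on $M$, without critical points on $\p M$, whose restriction $f_\p$ to $\p M$ is Morse. A critical point of $f_\p$ has type $+$ or $-$ according to the sign of the outward derivative of $f$. With adapted Morse--Smale pseudo-gradients $X^+$ and $X^-$ (see \ref{adapted}), Laudenbach \cite{La} associates two complexes $C^+_*$ and $C^-_*$. The complex $C^\pm_*$ is generated by the critical points of $f$ and those of $f_\p$ of type $\pm$. The first one computes $H_*(M,\p M;\Z)$ and the second one $H_*(M;\Z)$. The main result of \cite{AL} reads as follows.

\begin{thm}[Abbaspour--Laudenbach]\label{thmAL}
If $M$ is oriented, counting planar trees defines $A_\infty$-structures on $C^+_*$ and $C^-_*$. Up to homotopy, they do not depend on the perturbations used for transversality.
\end{thm}

Let $X$ stand for $X^+$ or for $-X^-$, and give a zero $x$ of $X$ the degree $|x|=\dim W^u(x,X)$. Orienting the unstable manifolds of $X$ defines a Morse cochain complex, denoted by $A^+$ or $A^-$. If $M$ is oriented, $A^\pm$ is isomorphic to $C^\pm_{n-*}$. In general it is this complex twisted by the orientation character.

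In Section \ref{trees} we recall the Boardman--Vogt spaces of metric trees. Their cellular chains form an $E_\infty$-operad $\E$, without constants, which acts on singular cochains in the standard way. The perturbations of the edges will be called \emph{decorations}.

\begin{thm}\label{thmA}
Let $M$ be a compact manifold, orientable or not. Transverse coherent decorations exist, and for each of them the following holds.

\noindent{\rm 1)} The signed counts of rigid gradient trees make $A^+$ and $A^-$ into $\E$-algebras. The planar trees define the underlying $A_\infty$-structures.

\noindent{\rm 2)} A finite chain of quasi-isomorphisms of $\E$-algebras connects $A^+$ to the singular cochains $S^*(M;\Z)$. Another one connects $A^-$ to $S^*(M,\p M;\Z)$.
\end{thm}

Thus, up to quasi-isomorphism, these algebras depend neither on the decoration nor on $X$ or $f$. Their Massey products and Steenrod operations are the usual ones. That $A^\pm$ carries \emph{some} structure satisfying 2) follows from homotopy transfer \cite{BM}. The content of the theorem is that the numbers of gradient trees form such a structure. Our decorations depend on the lengths of the edges, as in \cite{Ab}, and are strictly coherent. Those of \cite{AL} are coherent up to isotopy, and we do not compare the two sets of numbers.

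Now let $M$ be connected, with fundamental group $\pi$ and universal cover $\widetilde M$. Let $\widetilde C$ be the Morse chain complex of the lift of $X^+$, graded by $|x|$. It is a finite free $\Z[\pi]$-complex which computes $H_*(\widetilde M;\Z)$. Counting trees in $\widetilde M$ makes it an $\E$-coalgebra on which $\pi$ acts. An equivariant chain map between $\E$-coalgebras with $\pi$-action is called \emph{comultiplicative} if, in the derived category of $\Z[\pi]$, it is the composite of a finite zigzag of equivariant coalgebra morphisms whose backward arrows are quasi-isomorphisms.\footnote{Our $\E$-coalgebras are non-negatively graded complexes of free abelian groups.}

\begin{thm}\label{thmB}
Let $M$ and $M'$ be compact connected manifolds, with Morse coalgebras $\widetilde C$ and $\widetilde C'$. Let $\alpha:\pi\to\pi'$ be a homomorphism between their fundamental groups, through which $\pi$ acts on $\widetilde M'$.

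\noindent{\rm 1)} An equivariant chain map $\widetilde C\to\widetilde C'$ which preserves the augmentation is induced, up to equivariant chain homotopy, by an equivariant continuous map $\widetilde M\to\widetilde M'$ if and only if it is comultiplicative.

\noindent{\rm 2)} If $\alpha$ is an isomorphism, it is induced by a homotopy equivalence $M\to M'$ if and only if $\widetilde C$ and $\widetilde C'$ are connected by a finite chain of equivariant quasi-isomorphisms of $\E$-coalgebras.
\end{thm}

For simply connected manifolds, 2) follows from Theorem \ref{thmA} and Mandell's theorem \cite{Man}, which classifies nilpotent spaces of finite type by their $E_\infty$-cochains. Mandell also shows that the cochain functor is not full, which is why 1) concerns the underlying chain map.

In general $\widetilde M$ is not of finite type, and the action of $\pi$ has to be respected. We therefore prove a version of Mandell's theorem which is coherently natural and has no finiteness hypothesis (Theorem \ref{retraction}). The plan, an arithmetic square with a free loop space at the finite primes, is his. At each single prime we quote theorems of Bachmann--Burklund \cite{BB} and Riedel \cite{Ri}, and the work consists in gluing the primes. Integral classification statements for simply connected spaces were put forward by Smirnov and by Smith (see \cite{Smi}); we do not use them. For arbitrary fundamental groups, Rivera, Wierstra and Zeinalian \cite{RWZ} recover homotopy types rationally and one prime at a time from simplicial coalgebras. They also conjecture an integral statement in terms of the cobar construction, a formulation which we do not address.

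The article is organized as follows.

-- Section \ref{gradients} turns an adapted gradient into a semi-flow and defines its value at infinite time.

-- Sections \ref{trees} and \ref{multi} introduce the trees, their decorations and their multi-intersections.

-- Sections \ref{diagonals} and \ref{structure} prove the $E_\infty$-relations. The idea is to cut all infinite edges to finite lengths, coherently and without changing the counts. This replaces the usual analysis of gluing and of boundary orientations.

-- Section \ref{concordance} completes the proof of Theorem \ref{thmA}.

-- Section \ref{type} proves Theorem \ref{thmB}, with the help of two appendices.

As an example, let $M$ be the exterior of a link in $S^3$, the case which motivates \cite{AL}. By Theorem \ref{thmA} and \cite{Po}, the planar trees in $A^+$ compute the first non-vanishing Milnor invariants of the link. On the other hand, every knot exterior maps to $S^1$ by a homology equivalence, so the algebras $A^+$ of all knots are quasi-isomorphic. Hence the universal cover cannot be dropped from Theorem \ref{thmB}.

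\section{Preliminaries on adapted gradients}\label{gradients}

\begin{para}\label{adapted}{\bf Adapted gradients.}
We use the following properties of a positively adapted field $X^+$ \cite{La,AL}. Its zeros are the critical points of $f$ and those of $f_\p$ of type $+$. Elsewhere $X^+\cdot f>0$. The field nowhere points out of $M$. Near an interior zero it is the Euclidean gradient in Morse coordinates. Near a boundary zero there are coordinates $(u,v,r)$ in which
\[
M=\{r\le0\},\qquad f=\mathrm{const}-|u|^2+|v|^2+r,\qquad X^+=-u\,\p_u+v\,\p_v-r\,\p_r .
\]
The field $X^-$ is positively adapted to $-f$. Both are assumed to be Morse--Smale.
\end{para}

\begin{lemma}\label{collar}
One can attach a collar to $M$ and extend $X^+$ over it in such a way that the extension points strictly inwards along the new boundary and has the same zeros and the same unstable manifolds. Moreover, every complete half-orbit converges to a zero.
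\end{lemma}

\begin{proof}
Extend $f$ and $X^+$ to an open collar, keeping the model formulas. Extend the model coordinates $r$ to a regular equation of the boundary, with $M=\{r\le0\}$. Since $X^+\cdot r\le0$ on $\p M$, there is a constant $c$ such that $X^+\cdot r\le cr$ for small $r\ge0$. The function $\rho=re^{-\kappa f}$ satisfies
\[
X^+\cdot\rho=e^{-\kappa f}\,(X^+\cdot r-\kappa r\,X^+\cdot f).
\]
Near $\p M$ and outside the models, $X^+\cdot f$ has a positive lower bound. In the models, $X^+\cdot r=-r$ and $X^+\cdot f\ge-r$. Choosing $\kappa$ large and then $\delta>0$ small, we get $X^+\cdot\rho\le-\rho/2$ on $\{0\le\rho\le\delta\}$. This proves the first assertions for the manifold $\{\rho\le\delta\}$. For $\kappa'$ large, $f-\kappa'\max(\rho,0)$ increases strictly along every non-constant orbit, which gives the last one.
\end{proof}

\begin{para}\label{semiflow}{\bf The semi-flow.}
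Apply the lemma to $X^+$ or to $X^-$, and call the enlarged manifold $M$ again. Its diffeomorphism type and its Morse complex are unchanged. Let $\p_0M$ be the part of the boundary through which $X$ exits. It is empty for $X=X^+$ and equal to $\p M$ for $X=-X^-$.

Now $X$ is transverse to $\p M$, is a non-degenerate gradient near its zeros, is Morse--Smale, and has only zeros as limit points. For such a field, Smale \cite[Theorem B]{Sm} provides a Morse function $h:M\to[-\frac12,n+\frac12]$ with the following properties. Its critical points are the zeros, and a zero $x$ has index and value $|x|$. Elsewhere $X\cdot h<0$. Finally, $h=-\frac12$ on $\p_0M$ and $h=n+\frac12$ on the rest of $\p M$.

Set $Z=M/\p_0M$, with base point $*$; this means $Z=M\sqcup\{*\}$ if $\p_0M$ is empty. The field $X$ defines a continuous semi-flow $\phi^t$ on $Z$. We count $*$ as a zero of degree $0$, with $W^u(*)=\{*\}$. Its stable set $W^s(*)$ is open. The invariant manifolds of the other zeros are taken in $Z\smallsetminus\{*\}$. Put $Z_{-1}=\emptyset$ and, for $k\ge0$,
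\[
Z_k=\{h\le k+\tfrac12\},\qquad K_k=\bigcup_{|y|\le k}W^u(y).
\]
Let $Z_k^\circ$ be the interior of $Z_k$ in $Z$; it contains $K_k$. For $z\in W^s(x)$ set $\nu(z)=|x|$. Then $\nu\le k$ on $Z_k$.

The group $C_k(Z)=H_k(Z_k,Z_{k-1})$ has a basis given by the zeros $y$ of degree $k$, represented by the oriented core discs $D(y)=W^u(y)\cap\{h\ge k-\frac12\}$. The differential counts connecting orbits \cite[\S7]{Mi}. So $A^\pm$ is the dual of $C(Z)/\Z{*}$.
\end{para}

We define a multivalued map by $\phi^\infty(z)=K_{\nu(z)}$.

\begin{lemma}\label{closed}
We have $\phi^s\circ\phi^t=\phi^{s+t}$ for all $s,t\in[0,\infty]$. The set of triples $(t,z,z')$ with $z'\in\phi^t(z)$ is closed in $[0,\infty]\times Z\times Z$.
\end{lemma}

\begin{proof}
For finite $t$ we have $\nu\circ\phi^t=\nu$ and $\phi^t(K_k)=K_k$. The maximum of $\nu$ on $K_{\nu(z)}$ is $\nu(z)$. The first assertion follows.

The set $\{\nu\le k\}$ is the increasing union of the open sets $(\phi^t)^{-1}(Z_k^\circ)$, $t<\infty$. The set $K_k$ is the decreasing intersection of the compact sets $\phi^t(Z_k)$. Hence a point $z$ with $\nu(z)=k$ has a neighborhood which $\phi^t$ maps into any prescribed neighborhood of $K_k$ for all large $t$, including $t=\infty$. This gives closedness at $t=\infty$. At finite times it follows from continuity.
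\end{proof}

\section{Trees and coherent decorations}\label{trees}

\begin{para}{\bf The operad of trees.}
We apply the construction of Boardman and Vogt \cite{BV} to the Barratt--Eccles operad. A \emph{tree} $T$ has a root and $d\ge2$ leaves, numbered from $1$ to $d$. Its edges are oriented from the root to the leaves. The root lies on a single edge, the \emph{trunk}. Every interior vertex $v$ has at least two outgoing edges. Let $E(v)$ be the realization of the contractible simplicial set whose $q$-simplices are the sequences $(o_0,\dots,o_q)$ of total orders on these edges. Set
\[
Q_T=\prod_vE(v)\times\prod_{e\ \mathrm{interior}}[0,\infty].
\]
The coordinate $\ell_e$ is the \emph{length} of $e$. For the trunk and the leaf edges we put $\ell_e=\infty$.

The face $\{\ell_b=0\}$ of $Q_T$ maps to $Q_{T/b}$: collapse the edge $b$ and insert the orders at its end into the orders at its origin. Let $\T(d)$ be the union of the $Q_T$ glued along these maps, and let $\T(1)$ be a point. Grafting the trunk of $\tau''$ on the $i$-th leaf edge of $\tau'$ gives a point $\tau'\circ_i\tau''$, with a new interior edge of infinite length. This makes $\T$ an operad. Shrinking all interior lengths to $0$ retracts $\T(d)$ onto the space of the tree with one vertex, so $\T(d)$ is contractible.
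\end{para}

\begin{para}\label{cells}{\bf Prime cells.}
The space $\T(d)$ is a CW complex. An open cell $\si$ is given by a tree, an open non-degenerate simplex of each $E(v)$, and one of the conditions $0<\ell_e<\infty$ or $\ell_e=\infty$ for each interior edge. Its characteristic map is defined on a product $\bar\si$ of closed simplices and intervals. We call $\si$ \emph{prime} if no interior edge is infinite. Three facts will be used.
\begin{enumerate}
\item Cutting the infinite interior edges decomposes each cell as a product of prime cells, uniquely up to the numbering of leaves.
\item The group $\mathfrak S_d$ permutes the cells freely. Indeed, an automorphism of a tree which preserves the order $o_0$ at every vertex is trivial.
\item The boundary of a prime cell lies in cells of smaller dimension. These are either prime or products of prime cells with fewer leaves.
\end{enumerate}
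So the cellular chains $\E(d)$ of $\T(d)$ form an $E_\infty$-operad. As a graded operad, $\E$ is free on the prime cells.

An \emph{induction on prime cells} runs first over the number of leaves and then over the dimension, and treats one cell in each $\mathfrak S_d$-orbit. When it reaches $\si$, data compatible with collapsing and grafting are already prescribed on $\p\bar\si$. They are continuous on each closed face, and they agree on the intersections of faces by (1). One only has to extend them to $\bar\si$.
\end{para}

\begin{para}\label{standard}{\bf Coalgebras.}
An $\E$-coalgebra is a complex $C$ with equivariant chain maps $\Delta:C\otimes\E(d)\to C^{\otimes d}$ which turn grafting into composition and give the identity for $d=1$. Its dual is an $\E$-algebra. Its quotient by a subcoalgebra is again a coalgebra. Signs follow Koszul's rule.

Setting all interior lengths to $0$ maps $\E$ to the Barratt--Eccles chain operad. The latter coacts naturally on the normalized chains of simplicial sets, extending the Alexander--Whitney diagonal \cite{BF}. This defines the \emph{standard} $\E$-coalgebra structure on the normalized singular chains $S_*$ and on the chains of an ordered simplicial complex.
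\end{para}

For a compact based space $Y$, let $G(Y)$ be the space of paths $(g^s)_{s\in[0,1]}$ of based maps $Y\to Y$ with $g^0=\mathrm{Id}$. It is a monoid under composition at each time $s$. An element $g$ acts on $Y$ through $g^1$. For $t<\infty$, we view $\phi^t$ as the element $s\mapsto\phi^{st}$ of $G(Z)$.

\begin{defn}\label{decoration}
A \emph{coherent decoration} is a family of continuous maps $g_e:Q_T\to G(Z)$, one for each edge $e$ of each tree $T$, which is invariant under renumbering of the leaves and satisfies the following conditions.

\noindent{\rm 1)} For the trunk, $g_e=1$.

\noindent{\rm 2)} On a face $\{\ell_b=0\}$ we have $g_b=1$, and the other $g_e$ are those of $T/b$.

\noindent{\rm 3)} If $\tau=\tau'\circ_i\tau''$, then $g_e(\tau)=g_e(\tau')$ for the edges of $\tau'$, the grafting edge included, and $g_e(\tau)=g_e(\tau'')$ for the other edges.
\end{defn}

\section{Multi-intersections and needed transversality}\label{multi}

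Fix a coherent decoration. Let $\tau\in Q_T$, and let $\mu=(\mu_e)$ be a family of times in $[0,\infty]$ indexed by all the edges of $T$. A \emph{configuration} assigns a point $z_v\in Z$ to the root, to each vertex and to each leaf, so that
\[
z_{v'}\in\phi^{\mu_e}\bigl(g_e(\tau)z_v\bigr)\quad\text{for each edge $e$ from $v$ to $v'$.}
\]
Let $\Phi(\tau,\mu)(z)\subset Z^d$ be the set of values at the leaves of the configurations with value $z$ at the root. By Lemma \ref{closed} and the compactness of $Z$, the graph of $\Phi$ is closed in all variables. For finite times, $\Phi$ is a continuous single-valued map.

When $\tau$ lies in a prime cell, we write $\Phi_\tau:Z\to Z^d$ for the map obtained with $\mu_e=\ell_e$ on the interior edges and $\mu_e=0$ on the others.

\begin{defn}
Let $\si$ be a prime cell and let $x_1,\dots,x_d,y$ be zeros. Their \emph{multi-intersection} is
\[
I(\si,x_1,\dots,x_d;y)=\Bigl\{(z,\tau)\in W^u(y)\times\si\ \Big|\ \Phi_\tau(z)\in\prod_iW^s(x_i)\Bigr\}.
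\]
The decoration is \emph{transverse} if, near every multi-intersection with $y\ne*$, the components of $\Phi_\tau(z)$ for which $x_i\ne*$ lie in the interior of $M$ and form a smooth map of $(z,\tau)$ transverse to $\prod_{x_i\ne*}W^s(x_i)$.
\end{defn}

A point of $I$ is a tree of gradient lines from $y$ to the $x_i$, perturbed at the origin of each edge. Recall that $W^s(*)$ is open. So, for a transverse decoration, $I$ is a manifold and
\begin{equation}\label{dim}
\dim I(\si,x_1,\dots,x_d;y)=|y|+\dim\si-\sum_i|x_i|.
\end{equation}
This also holds for $y=*$, where $I$ is empty unless all $x_i$ equal $*$. Orient the prime cells, and co-orient $W^s(x)$ by the orientation of $W^u(x)$. Then each point of a zero-dimensional multi-intersection has a sign.

\begin{prop}\label{exist}
There exist transverse coherent decorations arbitrarily close to the trivial one.
\end{prop}

\begin{proof}
Embed $M$ in $\R^N$ and give it the induced metric. Let $p_z$ be the orthogonal projection onto $T_zM$ and let $\mathbb B\subset\R^N$ be the open unit ball. Take a smooth function $\varepsilon\ge0$ which vanishes exactly on $\p M$. Choose it so small that, for every interior point $z$, the map $\exp_z$ embeds the ball of radius $\varepsilon(z)$ in the interior of $M$. Set
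\[
\gamma_v(z)=\exp_z\bigl(\varepsilon(z)\,p_zv\bigr),\qquad v\in\mathbb B .
\]
The map $\gamma_v$ fixes $\p M$ pointwise and preserves the interior. For interior $z$, the map $v\mapsto\gamma_v(z)$ is a submersion. We view $\gamma_v$ as the element $s\mapsto\gamma_{sv}$ of $G(Z)$.

We construct $g_e=\gamma_{v_e}$ by induction on prime cells, where the maps $v_e:Q_T\to\mathbb B$ obey the rules of Definition \ref{decoration} with $0$ in place of $1$. Since $\mathbb B$ is convex, the $v_e$ extend from $\p\bar\si$ to continuous maps on $\bar\si$ which are smooth on $\si$; on the trunk we keep $0$. Let $\chi$ be continuous on $\bar\si$, zero on $\p\bar\si$, smooth and positive on $\si$. On the $i$-th leaf edge, add $\chi w_i$ to $v_e$, where $w=(w_1,\dots,w_d)$ is a small parameter.

Fix $y\ne*$ and a set $J$ of leaves. Consider the open subset of $W^u(y)\times\si$ where the configuration differs from $*$ at the origin of every leaf edge in $J$. This set does not depend on $w$. On it, $(z,\tau,w)\mapsto(\Phi_\tau(z)_i)_{i\in J}$ is a smooth submersion. By Sard's theorem, for almost every $w$ the resulting map of $(z,\tau)$ is transverse to all products of stable manifolds. There are finitely many pairs $(y,J)$, so one value of $w$ suits them all. Finally, $\varepsilon$ can be taken arbitrarily small.
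\end{proof}

From now on the decoration is transverse.

\begin{lemma}\label{degree}
Let $\tau$ lie in a cell $\si$, prime or not. Every point of $\Phi(\tau,\ell(\tau))(z)$ belongs to a product $\prod_iK_{k_i}$ with $\sum_ik_i\le\nu(z)+\dim\si$.
\end{lemma}

\begin{proof}
Suppose $\si$ is prime. The trunk carries $z$ to some $W^u(y)$ with $|y|\le\nu(z)$. By (\ref{dim}), $\Phi_\tau$ carries this point to a product $\prod W^s(x_i)$ with $\sum|x_i|\le|y|+\dim\si$. The leaf edges then lead into $\prod K_{|x_i|}$. In general, since $\phi^\infty=\phi^\infty\circ\phi^\infty$, the map $\Phi(\tau,\ell(\tau))$ is the composite of the maps of the prime factors of $\tau$. The estimates add up because $\nu\le k$ on $K_k$.
\end{proof}

\section{Diagonals of cellular spaces}\label{diagonals}

A \emph{cellular space} is a compact Hausdorff space $Y$ with a finite filtration $\emptyset=Y_{-1}\subset Y_0\subset Y_1\subset\cdots$ by closed cofibrations and a base point in $Y_0$. Each $Y_k$ is required to be homotopy equivalent, relative to $Y_{k-1}$, to $Y_{k-1}$ with finitely many $k$-cells attached. By Morse theory, $Z$ is cellular.

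By cellular approximation and the gluing lemma for homotopy equivalences, $Y$ is equivalent to a finite CW complex through maps and homotopies which preserve the filtrations. Such equivalences pass to products, filtered by $(Y\times Y')_m=\bigcup_kY_k\times Y'_{m-k}$, and to coverings. So the following facts carry over from CW complexes.
\begin{itemize}
\item The groups $C_k(Y)=H_k(Y_k,Y_{k-1})$ form a free complex which computes the homology of $Y$, naturally for filtered maps.
\item The cross product identifies $C(Y)^{\otimes d}$ with $C(Y^d)$.
\item The pair $(Y^d,(Y^d)_m)$ is $m$-connected.
\end{itemize}

\begin{defn}\label{diagonal}
A \emph{diagonal} of $Y$ is a family of continuous $\mathfrak S_d$-equivariant maps $\psi:\T(d)\to G(Y)^d$, with $\psi=1$ for $d=1$, satisfying two conditions.

\noindent{\rm 1)} In $\tau'\circ_i\tau''$, a leaf $j$ of $\tau''$ receives $\psi_j(\tau'')\psi_i(\tau')$, and a leaf $j\ne i$ of $\tau'$ receives $\psi_j(\tau')$.

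\noindent{\rm 2)} The map $Y\times\T(d)\to Y^d$, $(z,\tau)\mapsto(\psi_j(\tau)z)_j$, preserves the filtrations, $\T(d)$ being filtered by its skeleta.
\end{defn}

By 2), a diagonal induces chain maps $C(Y)\otimes\E(d)\to C(Y)^{\otimes d}$. By 1), they make $C(Y)$ an $\E$-coalgebra. The base point spans a subcoalgebra.

\begin{lemma}\label{extend}
Let $Y$ be a cellular space obtained from a cellular space $B$ by attaching finitely many cells. Assume that $Y_k$ is the union of $B_k$ and of the cells of dimension at most $k$, and that the $k$-cells are attached to $Y_{k-1}$. Then every diagonal of $B$ extends to $Y$.

If $Y$ is a simplicial complex and $B$ is its base vertex, one can moreover require that all paths $\psi_j(\tau)$ preserve each closed simplex.
\end{lemma}

\begin{proof}
We use induction on the prime cells $\si$ and then on the attached cells $c$. Set $m=\dim c+\dim\si$. We need a map $[0,1]\times\bar c\times\bar\si\to Y^d$. It is prescribed on
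\[
\bigl(\{0\}\times\bar c\times\bar\si\bigr)\ \cup\ \bigl([0,1]\times\p(\bar c\times\bar\si)\bigr),
\]
on the first piece by the ordinary diagonal and on the second by induction. This union is an $m$-disc. Its boundary is mapped into $(Y^d)_{m-1}$, because condition 2) is stable under grafting. By $m$-connectivity, the disc can be deformed into $(Y^d)_m$ relative to its boundary. This deformation is the required extension. For the last assertion, perform it in the contractible complex $\bar c^{\,d}$.
\end{proof}

\section{$E_\infty$-structure}\label{structure}

We now replace the lengths $\ell_e$ by finite times, so as to obtain a diagonal of $Z$. Let $O_m$ be the union of the products $\prod_iZ^\circ_{k_i}$ with $\sum k_i=m$. It is an open subset of $Z^d$ contained in $(Z^d)_m$. Inequalities between families of times are meant edge by edge.

\begin{prop}\label{cut}
There are continuous functions $\la_e:Q_T\to[0,\infty)$, for all edges of all trees, which are invariant under renumbering, satisfy $\la\le\ell$, and have the following properties.

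\noindent{\rm 1)} On a face $\{\ell_b=0\}$, the $\la_e$ with $e\ne b$ are those of $T/b$.

\noindent{\rm 2)} For $\tau'\circ_i\tau''$, the value on the grafting edge is the sum of the values on the $i$-th leaf edge of $\tau'$ and on the trunk of $\tau''$. The other values are those of $\tau'$ and $\tau''$.

\noindent{\rm 3)} If $\tau$ lies in a cell $\si$ and $\la(\tau)\le\mu\le\ell(\tau)$, then $\Phi(\tau,\mu)(Z_k)\subset O_{k+\dim\si}$ for every $k$.
\end{prop}

\begin{proof}
Property 3) is stable under grafting. Indeed, by 2) the time $\mu_e$ of the grafting edge is a sum of two times allowed for $\tau'$ and $\tau''$ respectively. By Lemma \ref{closed}, $\Phi(\tau,\mu)$ is then the composite of the two corresponding maps. So we may argue by induction on prime cells.

Extend $\la$ from $\p\bar\si$ to a finite continuous family $\la'$ on $\bar\si$ with $0\le\la'\le\ell$. Let $\Omega$ be the set of pairs $(\tau,\mu)$, with $\tau\in\bar\si$, such that
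\[
\Phi(\tau,\mu)(Z_k)\subset O_{k+\dim\si}\qquad\text{for }0\le k\le n .
\]
This set is open, since the graph of $\Phi$ is closed and $Z$ is compact. By Lemma \ref{degree}, it contains the graph of $\ell$. The compact sets $\{\min(\ell,a)\le\mu\le\ell\}$ decrease to that graph as $a\to\infty$. Fix a finite $a$ for which this set lies in $\Omega$.

By induction, the compact set $\{\la'\le\mu\le\ell\}\smallsetminus\Omega$ has no point over $\p\bar\si$. Choose a continuous function $\chi:\bar\si\to[0,1]$ equal to $1$ on its projection and to $0$ on $\p\bar\si$. Put
\[
\la=\max\bigl(\la',\min(\ell,a\chi)\bigr).
\]
This extends the boundary data. Where $\chi=1$, property 3) follows from the choice of $a$. Elsewhere it follows from $\la\ge\la'$.
\end{proof}

Let $\psi_j(\tau)\in G(Z)$ be the composite of the elements $\phi^{\la_e(\tau)}g_e(\tau)$ along the path from the root to the $j$-th leaf. By Definition \ref{decoration} and Proposition \ref{cut}, $\psi$ is a diagonal of $Z$. So $C(Z)$ is an $\E$-coalgebra. It remains to compute its structure constants.

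\begin{prop}\label{count}
Let $\si$ be a prime cell and let $x_1,\dots,x_d,y$ be zeros distinct from $*$, with $\sum|x_i|=|y|+\dim\si$. Then $I=I(\si,x_1,\dots,x_d;y)$ is finite. Its signed count $\#I$ is the coefficient of $x_1\otimes\cdots\otimes x_d$ in $\Delta(y\otimes\si)$.
\end{prop}

\begin{proof}
Put $m=\sum|x_i|$, $S=\prod W^s(x_i)$ and $D=D(y)$. For a finite $a$ larger than all the $\la_e$ on $\bar\si$, define
\[
\Psi^a:D\times\bar\si\to Z^d,\qquad\Psi^a(z,\tau)=\Phi\bigl(\tau,\min(\ell(\tau),a)\bigr)(z).
\]
By Proposition \ref{cut} 3), the linear interpolation between $\la$ and $\min(\ell,a)$ gives a homotopy of maps of pairs
\[
\bigl(D\times\bar\si,\ \p(D\times\bar\si)\bigr)\longrightarrow\bigl((Z^d)_m,\ (Z^d)_{m-1}\bigr).
\]
Hence $\Psi^a$ represents $\Delta(y\otimes\si)$.

The set $S\cap(Z^d)_m$ is the product of the cocores $W^s(x_i)\cap Z_{|x_i|}$. It is compact and misses $(Z^d)_{m-1}$. Among the products of cores of total dimension $m$, it meets only $\prod D(x_i)$, in one transverse positive point. So the coefficient we want is the intersection number of $\Psi^a$ with $S$. The set $J^a=(\Psi^a)^{-1}(S)$ is compact and misses $\p(D\times\bar\si)$.

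\smallskip
\noindent{\sc Claim.} {\it There is $a_0$ such that, for every $a\ge a_0$, all interior lengths on $J^a$ are less than $a_0$.}

Otherwise there are $a_j\to\infty$ and points $(z_j,\tau_j)\in J^{a_j}$ which converge to some $(z,\tau)$, where $\tau$ has an infinite interior edge. Let $\mu_j$ equal $\infty$ on the leaf edges and $\min(\ell(\tau_j),a_j)$ on the others. Then $(x_1,\dots,x_d)\in\Phi(\tau_j,\mu_j)(z_j)$ and $\mu_j\to\ell(\tau)$. As the graph of $\Phi$ is closed, $(x_1,\dots,x_d)\in\Phi(\tau,\ell(\tau))(z)$. But $\tau\in\p\bar\si$ and $\nu(z)\le|y|$. Lemma \ref{degree} gives $m\le m-1$, and the claim is proved.

\smallskip
For $a\ge a_0$, the map $(z,\tau)\mapsto(\phi^a(z),\tau)$ therefore embeds $J^a$ in $I$. Conversely, a point $(z,\tau)$ of $I$ comes from $J^a$ for large $a$, so its interior lengths are less than $a_0$. If $z$ were not in $\phi^{a_0}(D)$, it would lie in $\phi^a(\p D)$ for some $a>a_0$. Then $J^a$ would meet $\p D\times\bar\si$, which is impossible. Thus $I$ is homeomorphic to $J^{a_0}$. Being compact and discrete, it is finite.

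Near $J^{a_0}$ we have $\Psi^{a_0}(z,\tau)=(\phi^{a_0})^{\times d}\,\Phi_\tau(\phi^{a_0}(z))$. The flow preserves the orientation of $W^u(y)$ and the co-orientation of $S$. So the intersection number is $\#I$.
\end{proof}

\begin{para}{\bf Proof of Theorem \ref{thmA} 1).}
Decorations exist by Proposition \ref{exist}. The quotient $C(Z)/\Z{*}$ is an $\E$-coalgebra in which, for every prime cell,
\begin{equation}\label{formula}
\Delta(y\otimes\si)=\sum_{\sum|x_i|=|y|+\dim\si}\#I(\si,x_1,\dots,x_d;y)\ x_1\otimes\cdots\otimes x_d .
\end{equation}
The prime cells generate $\E$, so the structure does not depend on $\la$. Its dual is the announced structure on $A^\pm$.

Consider the points of $\T(d)$ which carry a single order at each vertex, these orders ranking the leaves as $1<\cdots<d$. They form the associahedron, subdivided into one cube for each planar binary tree \cite{BV}. The fundamental chains of the associahedra define a morphism from the $A_\infty$-operad to $\E$ (see \cite{Maz} for explicit signs). So $m_d$ is the signed count of planar binary gradient trees.\qed
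\end{para}

\begin{para}\label{cover}{\bf The universal cover.}
Let $M$ be connected and $X=X^+$. The point $*$ is isolated, and we discard it. A path of self-maps of $M$ which starts at the identity lifts uniquely to such a path on $\widetilde M$. The lift commutes with $\pi$, and lifting respects composition. Hence $\psi$ lifts, and $\widetilde C=C(\widetilde M)$ is an $\E$-coalgebra with $\pi$-action. Lifting the maps $\Psi^a$ shows that (\ref{formula}) holds for $\widetilde C$, where $y$ and the $x_i$ are now zeros in $\widetilde M$.
\end{para}

\section{Concordance with the singular chains}\label{concordance}

As in \cite{AL}, we compare two structures by placing them at the two ends of a cylinder.

\begin{prop}\label{compare}
The $\E$-coalgebras $C(Z)/\Z{*}$ and $S_*(M,\p_0M)$ are connected by a finite chain of quasi-isomorphisms. In the setting of {\rm\ref{cover}}, the same holds equivariantly for $\widetilde C$ and $S_*(\widetilde M)$.
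\end{prop}

\begin{proof}
Let $L$ be an ordered triangulation of $Z$ having $*$ as a vertex. Since $(Z,Z_k)$ is $k$-connected, the identity is homotopic to a based filtered map $j:L\to Z$. By Lemma \ref{extend}, $L$ has a diagonal which preserves the closed simplices. Denote the resulting coalgebra by $C(L)'$, and the standard one by $C(L)$.

\smallskip
\noindent{\sc Step 1.} The reduced mapping cylinder $Y$ of $j$ is obtained from $Z\vee L$ by attaching the cells $c\times(0,1)$, for the simplices $c\ne*$. It is a cellular space which satisfies the assumptions of Lemma \ref{extend}. So the diagonals of $Z$ and $L$ extend to $Y$. The two inclusions are homotopy equivalences and give quasi-isomorphisms of coalgebras
\[
C(Z)\longrightarrow C(Y)\longleftarrow C(L)'.
\]

\noindent{\sc Step 2.} Both $C(L)'$ and $C(L)$ are \emph{local}, in the sense that $\Delta(c\otimes\si)\in C(\bar c)^{\otimes d}$ for every cell $c$. For $C(L)$ this follows from naturality. Locality is preserved by grafting. We put the two structures on the ends of $L\times[0,1]$ and extend them to a local structure on $C(L\times[0,1])$.

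Proceed by induction on prime cells $\si$, and then on the cells $b=c\times(0,1)$. The chain $\Delta(\p(b\otimes\si))$ is already defined and is a cycle of $C(\bar b)^{\otimes d}$. If its degree is $0$, it is the difference of two vertices. As $\bar b^{\,d}$ is contractible, it is a boundary in all cases. Take a primitive as $\Delta(b\otimes\si)$. We obtain quasi-isomorphisms of coalgebras
\[
C(L)'\longrightarrow C(L\times[0,1])\longleftarrow C(L)\longrightarrow S_*(Z),
\]
the last one by naturality of the standard structure.

\smallskip
\noindent{\sc Step 3.} Divide each term by the chains of the base point, or of $\{*\}\times[0,1]$. Complete the chain with the quasi-isomorphism $S_*(M,\p_0M)\to S_*(Z,*)$. This proves the first assertion.

For the second one, discard the isolated base points. The diagonals of Step 1 lift to the universal covers as in \ref{cover}. The local operations of Step 2 lift because the closed cells do. The two lifts of $C(L)'$ agree, since the paths stay in the closed simplices.
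\end{proof}

All the arrows are quasi-isomorphisms between bounded below free complexes, hence chain homotopy equivalences. Applying $\Hom(-,\Z)$ proves Theorem \ref{thmA} 2). The same argument works with any commutative ring of coefficients. On the underlying complexes, the chain above represents the usual identification of Morse chains with singular chains through a triangulation.

\section{Homotopy type}\label{type}

In this section we work with $\infty$-categories \cite{Lu}. Limits are homotopy limits, and naturality includes all higher coherences. Let $\mathcal S$ be the category of spaces and $\D$ the derived category of $\Z$. A \emph{coalgebra} is now a counital $E_\infty$-coalgebra. The chains $\Z[Y]$ of a space form a coalgebra in $\D$. Set
\[
P(Y)=\Map_{\mathrm{coalg}}(\Z,\Z[Y]),\qquad H(Y)=\Map_\D(\Z,\Z[Y]).
\]
There are natural maps $\eta:Y\to P(Y)$ and $\omega:P(Y)\to H(Y)$. Their composite is the Hurewicz map, that is, the unit of the adjunction between $\mathcal S$ and $\D$.

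\begin{thm}\label{retraction}
On the category of all simply connected spaces, without base points, there is a natural map $r:P(Y)\to Y$ with natural homotopies $r\eta\simeq\mathrm{Id}$ and $\omega\eta r\simeq\omega$.
\end{thm}

We rely on the following two results.
\begin{itemize}
\item[(BB)] \cite[Theorem 1.2]{BB}. If $k$ is a separably closed field of characteristic $p$, the functor $Y\mapsto k[Y]$ from $p$-complete nilpotent spaces to $k$-coalgebras is fully faithful.
\item[(R)] \cite[Theorem C]{Ri}. If $Y$ is connected, $\F_p[Y]$ is formally \'etale. That is, for every connective $\F_p$-coalgebra $B$ and every connective $\F_p$-module $N$, base change to the split square-zero extension $\F_p\oplus N$ induces an equivalence on the space of coalgebra maps $B\to\F_p[Y]$.
\end{itemize}

\begin{para}{\bf Change of coefficients.}
Let $\theta:\D\to\mathcal C$ be an exact symmetric monoidal functor, where $\mathcal C$ is stable and presentably symmetric monoidal, with unit $\one$. We allow $\mathcal C$ to live in a larger universe. Let $\Gamma_\theta V$ be the spectrum of maps $\one\to\theta V$, and put
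\[
P_\theta(Y)=\Map_{\mathrm{coalg}}(\one,\theta\Z[Y]),\qquad H_\theta(Y)=\Omega^\infty\Gamma_\theta\Z[Y].
\]
The maps $\eta$ and $\omega$ are defined as before. For base change to a ring $R$ we write $P_R$.

Let $\widehat\D$ be the product over all primes of the $p$-complete derived categories. We use the square
\[
\begin{array}{ccc}
\D&\longrightarrow&\widehat\D\\
\downarrow&&\downarrow\\
\mathrm{Mod}_\Q(\mathrm{Ind}\,\D)&\longrightarrow&\mathrm{Mod}_\Q(\mathrm{Ind}\,\widehat\D).
\end{array}
\]
The indices $\wedge$, $0$ and $\wedge0$ refer to its upper right, lower left and lower right corners. The unit of each Ind-category is compact. Therefore
\[
\Gamma_\wedge V=\widehat V=\prod_p\lim_jV/p^j,\qquad\Gamma_0V=V\otimes\Q,\qquad\Gamma_{\wedge0}V=\widehat V\otimes\Q .
\]
The arithmetic square of complexes gives $H\simeq H_0\times_{H_{\wedge0}}H_\wedge$.

We write $Y_p$ for the $p$-completion of a nilpotent space \cite{BK}, and $\widehat Y=\prod_pY_p$. If $Y$ is simply connected, so is $\widehat Y$, and $Y\to\widehat Y$ is a homology equivalence modulo every prime. Hence the functors with index $\wedge$ or $\wedge0$ take this map to an equivalence.
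\end{para}

Let $\mathrm{Sur}$ be the category of finite sets and surjections, with disjoint union. Let $\mathcal L$ be the category of lax symmetric monoidal functors $\mathrm{Sur}^{op}\to\mathcal S$. Limits and sifted colimits in $\mathcal L$ are computed pointwise. Its final object is denoted by $*$.

\begin{lemma}\label{lax}
Let $Y$ be a based space, with reduced chains $\overline\Z[Y]$. Naturally in $\theta$ and $Y$,
\[
P_\theta(Y)\simeq\Map_{\mathcal L}(*,N),\qquad\text{where }N(I)=\Omega^\infty\Gamma_\theta\bigl(\overline\Z[Y]^{\otimes I}\bigr).
\]
In particular, a diagram of pairs $(\theta,Y)$ gives a limit diagram of spaces $P_\theta(Y)$ as soon as it gives a limit diagram of spectra $\Gamma_\theta\Z[Y^I]$ for every finite set $I$.
\end{lemma}

\begin{proof}
The coaugmented coalgebra $\theta\Z[Y]$ is obtained by adjoining a counit to $\theta\overline\Z[Y]$, and this operation is right adjoint to forgetting the counit \cite[\S5.4.4]{Lu}. So $P_\theta(Y)$ is the space of non-counital maps $\one\to\theta\overline\Z[Y]$.

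Non-counital coalgebras are the symmetric monoidal functors $\mathrm{Sur}^{op}\to\mathcal C$, and these form a full subcategory of the lax ones. The symmetric monoidal functor $\mathcal S\to\mathcal C$ takes $*\in\mathcal L$ to the coalgebra $\one$. Its right adjoint is $\Map(\one,-)$, which gives the formula. The last assertion holds because $\overline\Z[Y]^{\otimes I}$ is a natural retract of $\Z[Y^I]$.
\end{proof}

\begin{prop}\label{loops}
For connected nilpotent $Y$ there is a natural equivalence $P_\wedge(Y)\simeq\Map(S^1,\widehat Y)$. It takes $\eta$ to the completion map followed by the inclusion of constant loops.
\end{prop}

\begin{proof}
All the maps below are defined without base point. To check that they are equivalences we may choose one and use Lemma \ref{lax}.

First, $P_\wedge(Y)\simeq\prod_p\lim_jP_{\Z/p^j}(Y)$. Being a square-zero extension, $\Z/p^{j+1}\to\Z/p^j$ is a pullback of the zero section $\F_p\to\F_p\oplus\F_p[1]$. The functor $R\mapsto P_R(Y)$ preserves this pullback, and it inverts the zero section by (R). So the towers are constant, and $P_\wedge(Y)\simeq\prod_pP_{\F_p}(Y)$.

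Next, let $\Z$ act on $k=\overline\F_p$ by the Frobenius. The Artin--Schreier sequence gives $\F_p[Y^I]\simeq k[Y^I]^{h\Z}$. Hence $P_{\F_p}(Y)\simeq P_k(Y)^{h\Z}\simeq P_k(Y_p)^{h\Z}$. By (BB), $\eta:Y_p\to P_k(Y_p)$ is an equivalence. It factors through $P_{\F_p}(Y_p)$, so it is naturally equivariant for the trivial action on $Y_p$. The homotopy fixed points of the trivial action are $\Map(S^1,Y_p)$, and this factorization identifies $\eta$ with the constant loops.
\end{proof}

The next statement is proved in Appendix \ref{rational}.

\begin{prop}\label{rat}
If $Y$ is simply connected, the maps $\eta:Y\to P_0(Y)$ and $\eta:\widehat Y\to P_{\wedge0}(\widehat Y)$ are rationalizations.
\end{prop}

\begin{para}{\bf Proof of Theorem \ref{retraction}.}
Set $Q=P_{\wedge0}\times_{H_{\wedge0}}H_\wedge$, and let $q:P_\wedge\to Q$ be the canonical map. Proposition \ref{loops} provides the evaluation of loops $\epsilon:P_\wedge(Y)\to\widehat Y$ and the inclusion of constant loops $c:\widehat Y\to P_\wedge(Y)$.

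\smallskip
\noindent{\sc Step 1.} {\it The space $Q(S^1)$ is connected.}

The algebra $\Q^{S^1}$ is free on one generator of degree $-1$. So, for the index $\wedge0$, the coalgebra $\theta\Z[S^1]$ is dualizable and its dual is the free commutative algebra on $\one[-1]$. Put $\mathbb A=\widehat\Z\otimes\Q$. Then $P_{\wedge0}(S^1)\simeq K(\mathbb A,1)$, and $\omega$ identifies it with the component of $1$ in $H_{\wedge0}(S^1)\simeq\mathbb A\times K(\mathbb A,1)$. Since $\widehat\Z\to\mathbb A$ is injective, $Q(S^1)$ is the component of $1$ in $H_\wedge(S^1)\simeq\widehat\Z\times K(\widehat\Z,1)$.

\smallskip
\noindent{\sc Step 2.} {\it On simply connected spaces, $q$ is naturally homotopic to $qc\epsilon$.}

Work in the full subcategory of $\mathcal S$ formed by $S^1$ and the simply connected spaces. Precompose both maps with $\Map(S^1,Y)\to\Map(S^1,\widehat Y)$. This gives two natural transformations $\Map(S^1,-)\to Q$. By Yoneda's lemma they are points of $Q(S^1)$, so they are homotopic by Step 1. Now evaluate this homotopy on $\widehat Y$, for $Y$ simply connected. There the precomposed map is an equivalence. Since $P_\wedge$ and $Q$ invert $Y\to\widehat Y$, the assertion follows.

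\smallskip
\noindent{\sc Step 3.} By Step 2, $\epsilon$ is a natural map over $Q(Y)$, if $\widehat Y$ is sent to $Q(Y)$ by $qc$. Put $F(Y)=P_0(Y)\times_{P_{\wedge0}(Y)}\widehat Y$. We obtain natural maps
\[
P\to P_0\times_{P_{\wedge0}}P_\wedge\xrightarrow{\ \epsilon\ }F\to P_0\times_{P_{\wedge0}}Q\to H_0\times_{H_{\wedge0}}H_\wedge\simeq H ,
\]
whose composite is $\omega$. Write this factorization as $\omega\simeq\beta'\beta$, with $\beta:P\to F$.

The map $\beta\eta:Y\to F(Y)$ amounts to a commutative square
\[
\begin{array}{ccc}
Y&\longrightarrow&\widehat Y\\
\downarrow&&\downarrow\\
P_0(Y)&\longrightarrow&P_{\wedge0}(Y).
\end{array}
\]
By Propositions \ref{loops} and \ref{rat}, its top arrow is the completion and its vertical arrows are rationalizations. By the universal property of rationalization, it is the arithmetic square of $Y$, which is cartesian \cite{DDK}. So $\beta\eta$ is an equivalence. Set $r=(\beta\eta)^{-1}\beta$. Then $r\eta\simeq\mathrm{Id}$, and $\omega\eta r\simeq\beta'(\beta\eta)(\beta\eta)^{-1}\beta\simeq\omega$.\qed
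\end{para}

\begin{para}{\bf Proof of Theorem \ref{thmB}.}
An equivariant map $\widetilde M\to\widetilde M'$ induces an equivariant morphism of the standard coalgebras of singular chains. By Proposition \ref{compare}, the corresponding map $\widetilde C\to\widetilde C'$ is comultiplicative.

Conversely, take a comultiplicative map which preserves the augmentation. By Proposition \ref{compare} and Lemma \ref{strict}, it underlies a morphism $u:\Z[\widetilde M]\to\Z[\widetilde M']$ of functors from $B\pi$ to coalgebras in $\D$. As $r$ is natural, the composite
\[
\varphi:\widetilde M\xrightarrow{\ \eta\ }P(\widetilde M)\xrightarrow{\ u_*\ }P(\widetilde M')\xrightarrow{\ r\ }\widetilde M'
\]
is a morphism of functors $B\pi\to\mathcal S$. It is represented by an equivariant continuous map, because $\widetilde M$ is a free $\pi$-CW complex. Theorem \ref{retraction} gives equivariant homotopies
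\[
\omega\eta\varphi\simeq\omega u_*\eta\simeq u_*\omega\eta .
\]
By adjunction, $\Z[\varphi]$ and $u$ agree in $\mathrm{Fun}(B\pi,\D)$, which is the derived category of $\Z[\pi]$. Since $\widetilde C$ is a finite free complex, this is the required equivariant chain homotopy. This proves 1).

If $\alpha$ is an isomorphism and $u$ is an equivalence, then $\varphi$ is a homology equivalence of simply connected spaces. By Whitehead's theorem, the quotient map $M\to M'$ is a homotopy equivalence, and it induces $\alpha$. The converse in 2) follows from Proposition \ref{compare}.\qed
\end{para}

\appendix

\section{Complements on rational coefficients}\label{rational}

We prove Proposition \ref{rat}. Here $\theta$ has index $0$ or $\wedge0$, and spaces are based. An object is \emph{$k$-connective} if its homotopy vanishes in degrees less than $k$. The functor $\Gamma=\Gamma_\theta$ is exact, has rational values and preserves $k$-connective objects.

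\begin{lemma}\label{stable}
If $Y$ is $m$-connective, with $m\ge2$, the map $P_\theta(Y)\to\Omega^\infty\Gamma\overline\Z[Y]$ is bijective on $\pi_i$ for $i<2m-2$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lax}. Let $U$ restrict an object of $\mathcal L$ to the groupoid of non-empty finite sets. The category $\mathcal L$ consists of the commutative algebras for Day convolution \cite[\S2.2.6]{Lu}, which here reads
\[
(N_1\otimes N_2)(I)=\coprod_{I=I_1\sqcup I_2}N_1(I_1)\times N_2(I_2).
\]
The left adjoint $\mathbb L$ of $U$ is left Kan extension followed by the free algebra functor. Hence
\[
(\mathbb LS)(I)=\coprod_{\Pi\le\Pi'}\ \prod_{B\in\Pi'}S(\Pi|_B).
\]
Here $\Pi\le\Pi'$ are partitions of $I$, the first refining the second, and $\Pi|_B$ is the set of blocks of $\Pi$ contained in $B$.

The bar resolution presents $*$ as the realization of the simplicial object $\mathbb LS_q$, where $S_q=(U\mathbb L)^qU(*)$. By the formula above, $S_q(I)$ is the finite set of chains of partitions
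\[
\Pi_0\le\Pi_1\le\cdots\le\Pi_{2q+1}
\]
in which $\Pi_0$ is discrete and $\Pi_{2q+1}$ has one block. The degeneracies come from $q$ injections $S_{q-1}\to S_q$. For $1\le j\le q$, the image of the $j$-th one is defined by the two equations $\Pi_{j-1}=\Pi_j$ and $\Pi_{2q+1-j}=\Pi_{2q+2-j}$. A non-degenerate chain therefore has at least $q$ strict steps, which forces $|I|\ge q+1$.

Thus $P_\theta(Y)=\mathrm{Tot}\,\Map(S_\bullet,UN)$, and the fibers of the $q$-th matching map are
\[
\prod_{k\ge q+1}\Map_{\mathfrak S_k}\bigl(S_q^{\mathrm{nd}}(k),N(k)\bigr),
\]
where $S_q^{\mathrm{nd}}$ denotes the non-degenerate chains. The space $N(k)$ is the infinite loop space of a rational $km$-connective spectrum. So its homotopy fixed points under a subgroup of $\mathfrak S_k$ are $km$-connective. Hence, for $q\ge1$, the fibers of $\mathrm{Tot}_q\to\mathrm{Tot}_{q-1}$ are $((q+1)m-q)$-connective. This number is at least $2m-1$ and tends to infinity with $q$. Finally, the projection of $\mathrm{Tot}_0=\prod_{k\ge1}N(k)^{h\mathfrak S_k}$ to $N(1)$ has $2m$-connective fibers.
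\end{proof}

\begin{lemma}\label{fibers}
{\rm 1)} If $E\to B\to K$ is a fiber sequence with $K$ simply connected, then $P_\theta(E)\to P_\theta(B)\to P_\theta(K)$ is a fiber sequence.

\noindent{\rm 2)} The space $P_\theta(Y)$ is the limit of the values of $P_\theta$ on the Postnikov tower of $Y$.
\end{lemma}

\begin{proof}
1) Consider the cosimplicial cobar construction $B\times K^\bullet$. The Eilenberg--Moore theorem \cite{EM} gives $\Z[E]\simeq\mathrm{Tot}\,\Z[B\times K^\bullet]$; in homology it needs no finiteness assumption. The $q$-th layer of the Tot tower is $\Z[B]\otimes\overline\Z[K]^{\otimes q}[-q]$, which is $q$-connective. As $\Gamma$ is exact and preserves connectivity, it preserves this limit. The same holds for $E^I\to B^I\to K^I$. By Lemma \ref{lax},
\[
P_\theta(E)\simeq\mathrm{Tot}\,P_\theta(B\times K^\bullet).
\]
The product of two coalgebras is their tensor product, so $P_\theta$ preserves finite products. The right-hand side is thus $\mathrm{Tot}\,(P_\theta(B)\times P_\theta(K)^\bullet)$, the fiber of $P_\theta(B)\to P_\theta(K)$.

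2) The connectivity of the fiber of $\Gamma\Z[Y^I]\to\Gamma\Z[(\tau_{\le m}Y)^I]$ tends to infinity with $m$. Apply Lemma \ref{lax}.
\end{proof}

\begin{para}{\bf Proof of Proposition \ref{rat}.}
In both cases of the proposition, every homotopy group $A$ of the source satisfies $A\otimes\Q\simeq\Gamma A$. For $\widehat Y$ this holds because its homotopy groups are derived complete.

Take such a group $A$, and $m\ge3$. For $m<i<2m$, the group $H_i(K(A,m);\Z)$ is stable. It equals $\pi_{i-m}$ of $(H\Z\wedge H\Z)\otimes^{L}_\Z A$. The homotopy groups of $H\Z\wedge H\Z$ in positive degrees are finite, so this group has finite exponent. Now $\Gamma$ kills every group of finite exponent, being additive with rational values. So the fiber of $\Gamma\overline\Z[K(A,m)]\to\Gamma A[m]$ is $2m$-connective. By Lemma \ref{stable}, the map
\[
P_\theta(K(A,m))\longrightarrow K(A\otimes\Q,m)
\]
is bijective on $\pi_i$ for $i<2m-2$. Its composite with $\eta$ is the rationalization.

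By Lemma \ref{fibers} 1), $P_\theta(K(A,m))\simeq\Omega^jP_\theta(K(A,m+j))$ for $m\ge2$, compatibly with $\eta$. Letting $j$ grow, we see that $\eta$ is a rationalization of $K(A,m)$ for every $m\ge2$. The Postnikov tower of a simply connected space is principal. So Lemma \ref{fibers} 1) and the five lemma give the result for each of its stages, and Lemma \ref{fibers} 2) concludes.\qed
\end{para}

\section{Basics on strict and homotopy coalgebras}

We record the passage from the strict $\E$-coalgebras of Section \ref{trees} to the coalgebras of Section \ref{type}. No rectification in the other direction is needed.

\begin{lemma}\label{strict}
There is a functor $\Lambda$ from $\E$-coalgebras to non-counital $E_\infty$-coalgebras in $\D$ which preserves underlying complexes, and there is a natural equivalence $\Lambda S_*(Y)\simeq\Z[Y]$.

Consequently, let $Y$ and $Y'$ be $\pi$-spaces. Every comultiplicative map $S_*(Y)\to S_*(Y')$ which preserves the augmentation underlies an equivariant morphism of counital coalgebras $\Z[Y]\to\Z[Y']$.
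\end{lemma}

\begin{proof}
Let $\mathcal O$ be $\E$ or the operad $\mathcal Com$ of non-unital commutative algebras. Let $\mathbf P(\mathcal O)$ be the symmetric monoidal dg category generated by an $\mathcal O$-coalgebra. Its objects are the finite sets. Its complex of morphisms from $J$ to $I$ is the sum, over the surjections $s:I\to J$, of $\bigotimes_{j\in J}\mathcal O(s^{-1}(j))$. Let $\mathbf M(\mathcal O)$ be the category of cofibrant right dg modules over $\mathbf P(\mathcal O)$, with Day convolution.

An $\E$-coalgebra $C$ defines a symmetric monoidal functor $N\mapsto N\otimes_{\mathbf P(\E)}C^{\otimes\bullet}$ from $\mathbf M(\E)$ to cofibrant complexes. This functor preserves quasi-isomorphisms and depends functorially on $C$. The augmentation $\mathbf P(\E)\to\mathbf P(\mathcal Com)$ is a quasi-equivalence. So $\mathbf M(\E)\to\mathbf M(\mathcal Com)$ becomes an equivalence of symmetric monoidal $\infty$-categories once the quasi-isomorphisms are inverted. Transport the tautological cocommutative coalgebra of $\mathbf M(\mathcal Com)$ through this equivalence, and define $\Lambda C$ as its image in $\D$.

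The functor $\Lambda S_*$ inverts weak equivalences, so it descends to $\mathcal S$. There it preserves colimits, since colimits of coalgebras are computed on underlying complexes. It sends the point to the unit coalgebra. These two properties characterize $\Z[-]$.

Applying $\Lambda$ to a zigzag gives an equivariant morphism of non-counital coalgebras. By the theory of quasi-units \cite[\S5.4.4]{Lu}, the counital maps form a union of components of the space of non-counital maps, namely those which preserve the counit up to homotopy. For connective complexes, this condition is checked on $H_0$.
\end{proof}

\end{document}
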